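\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cond}[theo]{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\Pm}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\cone}{\mathsf c}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}\quad}

\begin{document}
\title{Selection by the Fleming-Viot Process with McKean-Vlasov Dynamics: Stable Equilibria, Cycles and Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
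\maketitle

\begin{abstract}
A killed diffusion which interacts with its own law conditioned on survival may have several quasi-stationary distributions (QSDs). Tough and Nolen asked when this conditional law converges, conjectured that the stationary Fleming-Viot particle system selects QSDs according to their stability, and asked what the particles reveal when convergence fails. We show that a symmetric pair potential on an interval, which gives a gradient flow in the absence of killing, can produce any prescribed structurally stable dissipative dynamics on a globally attracting manifold. We also prove a selection principle for smooth pair interactions in any dimension. If all orbits converge and no QSD is critical, the stationary empirical measure is close to a linearly stable QSD with probability $1-O(e^{-cN})$. Stability alone does not guarantee selection. On hyperbolic attractors, the limits of the stationary laws satisfy the entropy inequality of Sinai-Ruelle-Bowen (SRB) measures. In particular there are symmetric potentials for which these laws converge to the invariant measure of a cycle, and others for which they converge to the SRB measure of a strange attractor.
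\end{abstract}

\tableofcontents

\section{Introduction}

A quasi-stationary distribution (QSD) describes a killed process which has survived for a long time. Since the work of Burdzy, Ho\l yst and March \cite{BHM}, a standard way of sampling one has been to run a Fleming-Viot particle system to equilibrium. Our subject is what this procedure produces when the particles also interact through their drift.

Let $U\subset\R^d$ be a bounded domain, $\cP(U)$ its set of probability measures, and $b:\cP(U)\times U\to\R^d$ a bounded drift.

\begin{defin}[Fleming-Viot System with McKean-Vlasov Dynamics]
The particles $X^1,\dots,X^N$ are driven by independent Brownian motions $B^i$ according to
\[
dX^i_t=b(m^N_t,X^i_t)\,dt+dB^i_t,\qquad m^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\]
A particle reaching $\partial U$ is moved at once to the position of one of the other $N-1$, chosen uniformly.
\end{defin}

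Tough and Nolen \cite{TN} proved that this system is well defined and ergodic. We write $\Psi^N$ for the stationary law of $m^N_t$. They showed that for large $N$ the empirical measure follows the nonlinear semigroup $G_t\nu=\cL_\nu(X_t\mid\tau>t)$, where $X_0\sim\nu$, $\tau$ is the exit time from $U$, and
\[
dX_t=b\big(\cL(X_t\mid\tau>t),X_t\big)\,dt+dB_t.
\]
The QSDs are the fixed points of $G$. They also showed that $\{\Psi^N\}$ is tight, that its limit points are $G$-invariant, and that these are carried by the QSDs provided
\begin{equation}\label{conv}
\lim_{t\to\infty}G_t\nu\ \text{ exists for all }\nu\in\cP(U).
\end{equation}
They left three questions.
\begin{enumerate}
\item When does \eqref{conv} hold? This is their main open problem \cite[Problem 2.12]{TN}.
\item Which QSDs does $\Psi^N$ select? They conjectured that selection corresponds to stability under $G$, so that stability could be read off from samples.
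\item What can be learned about $G$ from the particles when \eqref{conv} fails?
\end{enumerate}

When $b$ does not depend on the measure there is a single, globally attracting QSD, and the approximation is well understood \cite{BHM,Vil,CDGR,CCJS}. For killed McKean-Vlasov dynamics, the approximation of QSDs has been studied further by Assadeck and Panloup \cite{AP}. To our knowledge the three questions have remained open.

More is known without killing. Gradient interactions have a free energy, which governs both convergence and selection \cite{DG}, whilst non-gradient interactions may produce cycles \cite{Sch,LP}. Chan-Ashing and Cormier \cite{CC} recently proved exponentially long confinement near linearly stable equilibria, without assuming reversibility. For small random perturbations of dynamical systems, concentration on attractors goes back to \cite{FW,Ru}; see also \cite{BH,JWZZ}. The selection of SRB measures in finite dimensions is treated in \cite{Kif,CY}, under assumptions on the transition densities of the noise. Here the state space is infinite-dimensional and the noise is the one generated by the particles, so such assumptions are not available.

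\subsection*{Summary of results}

The first class in which one would expect \eqref{conv} is that of granular media drifts,
\begin{equation}\label{gran}
b(\mu,x)=-V'(x)-(w'*\mu)(x),\qquad U=(0,1),\qquad w\text{ even}.
\end{equation}
With a reflecting boundary the free energy is a strict Lyapunov function, so the only recurrent states are equilibria. Theorem \ref{univ} shows that conditioning on survival destroys this structure. Up to a small perturbation and a time change, \emph{every} dissipative vector field on a ball, of any dimension at least two, describes the entire long-time behaviour of $G$ for some $V$ and $w$.

For the second question, Theorem \ref{basin} shows that the boundary of any basin of attraction has exponentially small stationary mass. From this we deduce in Theorem \ref{select} that, under \eqref{conv} and in the absence of critical QSDs, only linearly stable QSDs are selected. This is one direction of the conjecture. Theorem \ref{example} finds $\lim\Psi^N$ in the example which motivated the conjecture, and shows that the other direction is false.

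For the third question, Theorem \ref{entropy} gives the SRB entropy inequality for all limit points of $\Psi^N$. In Corollary \ref{cor} we combine these results to obtain drifts \eqref{gran} for which the stationary particle system stays away from every QSD, and we identify its limit.

We do not give a necessary and sufficient condition for \eqref{conv}. Nor do we determine, in the absence of symmetry, which of several competing attractors is selected.

\section{Statement of Results}

As in \cite{TN}, $W$ is the Wasserstein distance for the cost $1\wedge|x-y|$. We identify measures with their densities, write $\mu(f)=\int f\,d\mu$ and $b(\mu)=b(\mu,\cdot)$, and let $c,C$ be positive constants which do not depend on $N$. The following is assumed throughout.

\begin{cond}
$U$ is bounded and connected with $C^\infty$ boundary. The drift $b$ is bounded, and Lipschitz on $(\cP(U),W)\times U$.
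\end{cond}

Results which involve linearising $G$ require more.

\begin{cond}\label{pair}
$b(\mu,x)=\int K(x,y)\mu(dy)$ for some $K\in C^\infty(\bar U\times\bar U;\R^d)$.
\end{cond}

\begin{defin}[Attractors]
An attractor is a non-empty compact set $A\subset\cP(U)$, with $G_tA=A$ for all $t$, such that $W(G_t\mu,A)\to0$ uniformly on some neighbourhood of $A$. Its basin is the open set $\cB(A)=\{\mu:W(G_t\mu,A)\to0\}$.
\end{defin}

There is a global attractor $\cA$, which attracts all of $\cP(U)$ uniformly and is the union of the orbits defined for all $t\in\R$ (see Section \ref{est}).

\begin{theo}[Basin Boundaries are not Selected]\label{basin}
Let $A$ be an attractor and $\mu\in\overline{\cB(A)}\setminus A$. There are a neighbourhood $O$ of $\mu$ and $\eta,c,C>0$ such that
\[
\Psi^N(O)\le Ce^{-cN}\quad\text{for all }N.
\]
The same bound holds for the stationary law associated with any measurable drift $\tilde b$ with $\|\tilde b-b\|_\infty\le\eta$. Moreover, if $\cA\subset\overline{\cB(A)}$ then for every $\eps>0$
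\begin{equation}\label{conc}
\Psi^N\big(W(\cdot,A)>\eps\big)\le C_\eps e^{-c_\eps N}.
\end{equation}
\end{theo}

Under Condition \ref{pair}, $G_t$ is differentiable at probability densities in $L^2(U)$, and $DG_t$ is a compact operator on $H=\{v\in L^2(U):\int v=0\}$. We call a QSD $\pi$ \emph{linearly stable}, \emph{critical} or \emph{linearly unstable} according as the spectral radius of $DG_1(\pi)$ is less than, equal to or greater than $1$.

\begin{theo}[Selection of Stable QSDs]\label{select}
Assume Condition \ref{pair} and \eqref{conv}.
\begin{enumerate}
\item Some QSD is not linearly unstable, and \eqref{conc} holds for every attractor $A$ containing all such QSDs.
\item If no QSD is critical, the linearly stable QSDs form a finite non-empty set $A$, and \eqref{conc} holds for this set.
\end{enumerate}
\end{theo}

The case $h=0$ of the next result is \cite[Example 1.6]{TN}.

\begin{theo}[Interaction through the Mean]\label{example}
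Let $U=(-1,1)$ and $b(\mu,x)=\gamma\int y\,\mu(dy)+h$, where $\gamma>\pi^2/(\pi^2-8)$.
\begin{enumerate}
\item If $h=0$ there are exactly three QSDs, a symmetric one $\pi_0$ and two mirror images $\pi_\pm$, and $\Psi^N\to\frac12(\delta_{\pi_-}+\delta_{\pi_+})$.
\item For an open interval of values of $h$, there is a QSD which is an attractor and yet has a neighbourhood $O$ with $\Psi^N(O)\le Ce^{-cN}$.
\end{enumerate}
\end{theo}

We next consider attractors carrying many invariant measures.

\begin{defin}[Expanding Splitting]\label{split}
A compact invariant set $A$ has an expanding splitting if there are $T\ge2$, $\lambda_2>\lambda_1>1$ and a norm-continuous family $(Q_a)_{a\in A}$ of projections of $H$ of finite rank $k\geq1$ such that, with $g=G_T$,
\[
Q_{ga}Dg(a)=Dg(a)Q_a,\qquad
\|Dg(a)v\|_2\ \begin{cases}\ge\lambda_2\|v\|_2,& v\in Q_aH,\\ \le\lambda_1\|v\|_2,& v\in\ker Q_a.\end{cases}
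\]
We write $\mathsf J(a)=|\det(Dg(a)|_{Q_aH})|$.
\end{defin}

This includes every uniformly hyperbolic attractor with a non-trivial unstable bundle, $\mathsf J$ being the unstable Jacobian.

\begin{theo}[The Entropy Inequality]\label{entropy}
Assume Condition \ref{pair}, and let $A$ be an attractor with an expanding splitting. Let $\Psi$ be a limit point of $\{\Psi^N\}$ with $\Psi(A)>0$, and put $\Psi_A=\Psi(\cdot\mid A)$. Then the Kolmogorov-Sinai entropy satisfies
\[
h_{\Psi_A}(G_T)\ge\int\ln\mathsf J\,d\Psi_A.
\]
\end{theo}

On a transitive hyperbolic attractor of a $C^2$ flow in finite dimensions, exactly one invariant probability measure satisfies this inequality. It is the SRB measure \cite{BR}. Such attractors do occur.

\begin{theo}[Universality of Conditioned Granular Media Dynamics]\label{univ}
Let $F$ be a smooth vector field on a closed ball $D$ of dimension at least $2$, pointing strictly inward on $\partial D$. Let $r\ge2$ and $\eta>0$. There exist $V\in C^\infty[0,1]$, an even $w\in C_c^\infty(\R)$, a vector field $\tilde F$ with $\|\tilde F-F\|_{C^r}<\eta$, a smooth function $\varkappa>0$ on $D$, and a $C^r$ embedding $\Sigma:D\to L^2(0,1)$ with values in $\cP(U)$, such that the following hold for the drift \eqref{gran}.
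\begin{enumerate}
\item $G_t\circ\Sigma=\Sigma\circ\varphi_t$ for $t\ge0$, where $\varphi_t$ is the flow of $\varkappa\tilde F$.
\item $\cA\subset\Sigma(\operatorname{int}D)$.
\item For some $t_0>0$, the tangent bundle of $\Sigma(D)$ has over $\cA$ a continuous $DG_{t_0}$-invariant complement in $H$, which is exponentially contracted.
\end{enumerate}
\end{theo}

\begin{cor}[Selection of Cycles and Strange Attractors]\label{cor}
Each of the following occurs for some smooth drift of the form \eqref{gran}.
\begin{enumerate}
\item There is a unique QSD, but an open dense set of initial conditions is attracted to a non-constant periodic orbit $A$, and $\Psi^N$ converges to the invariant measure on $A$.
\item $\Psi^N$ converges to the SRB measure, of positive entropy, of a hyperbolic strange attractor $A$.
\end{enumerate}
In both cases $A$ contains no QSD and \eqref{conc} holds.
\end{cor}

\section{Proof Strategy for Sections \ref{est}-\ref{secuniv}}

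Theorem \ref{basin} comes from balancing the stationary fluxes into and out of a neighbourhood of $A$, as in \cite{FW,BH}. Leaving has probability at most $e^{-cN}$. Entering from $\overline{\cB(A)}$ is much cheaper, because a uniformly small extra drift moves any orbit exactly onto any nearby one. No large deviation principle is needed. Theorem \ref{select} then follows by a Baire category argument.

For Theorem \ref{entropy} we use upper semicontinuity of the entropy of a partition, in the spirit of \cite{CY}. We bound the entropy of the particle system from below by a mutual information. The coarse future of the system confines its present state to within $N^{-1/2}$ of a set transverse to the unstable directions. By a central limit theorem, the probability of landing so near any given such set is at most a constant divided by the unstable Jacobian.

For Theorem \ref{univ}, $V$ has finitely many narrow deep wells, and $w$ lets the mass in the wells control the heights of barriers between them. The barriers hold almost no mass, so the symmetry of $w$ imposes no constraint. Killing maintains a current through the barriers, and regulating this current moves the conditioned mass in any desired direction. The general idea of realising vector fields on invariant manifolds of parabolic equations is found in \cite{FP,Vak}.

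\section{Estimates for the $N$-Particle System}\label{est}

\subsection{Known Facts}

\textbf{(A)} We take three results from \cite{TN}. The semigroup $G$ is jointly continuous, and $G_t$ has precompact image for $t>0$ (Proposition 2.11). Let $NJ^N_t$ count the jumps up to time $t$. If $m^N_0\to\nu$, then $(m^N_t,J^N_t)\to(G_t\nu,-\ln\Pm_\nu(\tau>t))$ locally uniformly in probability (Theorem 2.9). Finally, the distances $d(X^i_1,\partial U)$ dominate i.i.d.\ positive random variables, whose law depends only on $U$ and a bound on the drift (Proposition 4.1).

\medskip\noindent\textbf{(B)} Let $P_{s,t}$, $0\le s<t\le T$, be the transition operators of the killed diffusion with a bounded measurable drift $\beta_s(x)$. For bounded $f$, the function $\varphi_s=P_{s,t}f$ lies in $W^{2,1}_q((0,t')\times U)$ for all $t'<t$ and $q<\infty$, vanishes on $\partial U$, and solves $(\partial_s+\frac12\Delta+\beta_s\cdot\nabla)\varphi=0$ \cite{Lie}. It\^o's formula applies to such functions \cite{Kry}. Duhamel's formula and the bounds for the Dirichlet heat kernel give
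\begin{equation}\label{grad}
\|\nabla P_{s,t}f\|_q\le C(t-s)^{-1/2}\|f\|_q\quad(q=2,\infty),\qquad\|P_{s,t}f\|_\infty\le C(t-s)^{-d/2}\|f\|_1 .
\end{equation}
By Girsanov's theorem $P_{0,T}1\ge c$ on any given compact subset of $U$. These constants depend on $\beta$ only through $\|\beta\|_\infty$.

\medskip\noindent\textbf{(C)} The density $m_t=G_t\mu$ vanishes on $\partial U$ and solves
\begin{equation}\label{fp}
\partial_tm=\tfrac12\Delta m-\nabla\cdot(b(m)m)+\lambda_tm,\qquad\lambda_t=\tfrac12\int_{\partial U}|\partial_nm_t|.
\end{equation}
Since $\nabla\cdot b$ is bounded, the $W^{2,1}_q$ estimates and (A) show that $(t,\mu)\mapsto G_t\mu$ is continuous from $(0,\infty)\times\cP(U)$ to $C^1(\bar U)$. By the strong maximum principle and Hopf's lemma \cite{Lie}, $G_t\mu\ge c\,d(\cdot,\partial U)$, uniformly on compact sets of $(t,\mu)$.

The set $\cK=G_1(\overline{G_1\cP(U)})$ is therefore compact in $C^1(\bar U)$, so the $W$ and $L^2$ topologies agree on it. It is forward invariant and contains $G_2\cP(U)$. The global attractor is $\cA=\bigcap_tG_t\cK$.

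\medskip\noindent\textbf{(D)} Assume Condition \ref{pair} and write $\hat u=u/u(1)$. The unnormalised law solves $\partial_tu=\frac12\Delta u-\nabla\cdot(b(\hat u)u)$, whose nonlinearity is smooth from $\{u\in L^2:u(1)>0\}$ to $H^{-1}$. Its solution map $\Phi_t$, $t>0$, is thus smooth near every non-zero non-negative $u\in L^2$, with compact derivative \cite[Chapter 3]{Hen}. Backward uniqueness \cite{BT}, applied to differences of solutions and to the adjoint linearised equation, shows that $\Phi_t$ is injective and that $D\Phi_t$ has dense range. Since $\Phi_t$ is homogeneous of degree one, these properties pass to $G_t$ and to $DG_t:H\to H$.

\subsection{Concentration around Controlled Orbits}

Let $\alpha_t(x)$ be bounded and measurable. An \emph{$\alpha$-orbit} is a flow $m_t=\hat u_t$, where $u_t$ is the sub-probability law of the killed diffusion with drift $b(m_t)+\alpha_t$. The \emph{$\alpha$-system} is the particle system with drift $b(m^N_t)+\alpha_t$.

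Suppose that two systems start from the same configuration, and that their drifts differ by at most $\theta(t)$ at time $t$. By Girsanov's theorem and the Cauchy-Schwarz inequality, their laws on $[0,T]$ satisfy
\begin{equation}\label{gir}
\mathbb Q(E)^2\le\Pm(E)\exp\Big(N\int_0^T\theta(t)^2dt\Big).
\end{equation}

Following \cite{Vil,CDGR,TN}, put $u^N_t=(1-\frac1N)^{NJ^N_t}m^N_t$. For $\varphi\in\bigcap_qW^{2,1}_q$ vanishing on $\partial U$, It\^o's formula gives
\begin{equation}\label{ito}
u^N_t(\varphi_t)=u^N_0(\varphi_0)+\int_0^tu^N_s\big((\partial_s+\tfrac12\Delta+(b(m^N_s)+\alpha_s)\cdot\nabla)\varphi_s\big)ds+M^\varphi_t.
\end{equation}
The continuous part of $M^\varphi$ has bracket at most $\Gamma^\varphi_t/N$, where $\Gamma^\varphi_t=\int_0^tu^N_s(|\nabla\varphi_s|^2)ds$. If the $k$th jump moves particle $i$ onto particle $j$, then $M^\varphi$ jumps by
\[
\frac1N\Big(1-\frac1N\Big)^k\Big(\varphi(X^j)-\frac1{N-1}\sum_{l\ne i}\varphi(X^l)\Big),
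\]
which is conditionally centred. Write $\|\cdot\|_{\Pm,q}$ for the $L^q(\Pm)$ norm. Since $\sum_{k\geq1}(1-\frac1N)^{2k}\le N$, the Azuma and Burkholder inequalities give, for $q\ge2$,
\begin{equation}\label{bdg}
\|M_t^\varphi\|_{\Pm,q}\le C\sqrt{q/N}\,\big(\|\varphi\|_\infty+\|\Gamma_t^\varphi\|_{\Pm,q}^{1/2}\big).
\end{equation}

\begin{lem}\label{finite}
Let $(m_t)_{t\le T}$ be an $\alpha$-orbit and $\eps>0$. There are $\delta,c,C>0$ such that the $\alpha$-system satisfies $\Pm(W(m^N_T,m_T)\geq\eps)\le Ce^{-cN}$ whenever $W(m^N_0,m_0)<\delta$. The constants depend on the orbit only through $\|\alpha\|_\infty$ and a lower bound on $u_T(1)$.
\end{lem}

\begin{proof}
Let $P_{s,t}$ correspond to the drift $b(m_s)+\alpha_s$. Take $f\in C_b(U)$ with $|f|\le1$, and $\varphi_s=P_{s,t}f$. Applying \eqref{ito} to $\varphi^2$ and using \eqref{grad}, we get $\Gamma^\varphi_{t'}\le C+|M^{\varphi^2}_{t'}|$ for $t'<t$. As $\Gamma^{\varphi^2}\le4\Gamma^\varphi$, \eqref{bdg} implies $\|\Gamma^\varphi_{t'}\|_{\Pm,q}\le C$ for $2\le q\le N$. There is almost surely no jump at time $t$, so we may let $t'\uparrow t$ and obtain
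\begin{equation}\label{duh}
(u^N_t-u_t)(f)=(m^N_0-m_0)(\varphi_0)+\int_0^tu^N_s\big((b(m^N_s)-b(m_s))\cdot\nabla\varphi_s\big)ds+M^\varphi_t,
\end{equation}
with $\|M^\varphi_t\|_{\Pm,q}\le C\sqrt{q/N}$. We also have the identity
\begin{equation}\label{norm}
u_t(1)\,(m^N_t-m_t)=(u^N_t-u_t)-(u^N_t-u_t)(1)\,m^N_t.
\end{equation}
Given $\eta>0$, there is a finite set $\mathcal F$ of such functions $f$ with $W(\mu,\nu)\le\eta+\max_{\mathcal F}|\mu(f)-\nu(f)|$ for all $\mu,\nu$. Hence $e_t=\|W(m^N_t,m_t)\|_{\Pm,q}$ satisfies
\[
e_t\le\eta+C\Big(t^{-1/2}\delta+|\mathcal F|\sqrt{q/N}+\int_0^t(t-s)^{-1/2}e_s\,ds\Big).
\]
The singular Gronwall inequality gives $e_T\le C(\eta+\delta+|\mathcal F|\sqrt{q/N})$. Choose $\eta$, $\delta$ and then $c$ so that this is at most $\eps/e$ when $q=cN$, and apply Markov's inequality.
\end{proof}

By (A) and Hoeffding's inequality, there is $\delta_*>0$ such that the set $\cP_*$ of measures giving mass at least $\frac12$ to $\{d(\cdot,\partial U)\ge\delta_*\}$ satisfies
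\begin{equation}\label{good}
\Psi^N(\cP_*^c)\le e^{-N/8},
\end{equation}
for every drift bounded by $\|b\|_\infty+1$. By (B), Lemma \ref{finite} holds uniformly for $m_0\in\cP_*$. Applying it with $\alpha=0$, $m_0=m^N_0$ and $T$ large, we see that \eqref{conc} holds for $A=\cA$.

\section{Selection of Stable QSDs - Theorems \ref{basin}, \ref{select} and \ref{example}}

\subsection{Proof of Theorem \ref{basin}}

\begin{lem}\label{steer}
Fix $\mu\in\cP(U)$ and $\eps>0$. For every $\nu$ sufficiently close to $\mu$ there are $\alpha$, vanishing for $t\notin[1,2]$ and with $\|\alpha\|_\infty\le\eps$, and an $\alpha$-orbit with $m_0=\mu$ and $m_t=G_t\nu$ for $t\ge2$.
\end{lem}

\begin{proof}
Let $m^0_t=G_t\mu$ and $m^1_t=G_t\nu$, with rates $\lambda^0,\lambda^1$ in \eqref{fp}. Take $m_t=m^0_t$ for $t\le1$ and $m_t=m_t^1$ for $t\geq2$. For $t\in[1,2]$ put $\theta=t-1$, $m=(1-\theta)m^0+\theta m^1$ and $\lambda=(1-\theta)\lambda^0+\theta\lambda^1$. Then $\partial_tm=\frac12\Delta m-\nabla\cdot j+\lambda m+s$, where
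\[
j=(1-\theta)b(m^0)m^0+\theta b(m^1)m^1,\qquad s=\big(1+\theta(1-\theta)(\lambda^1-\lambda^0)\big)(m^1-m^0).
\]
The source $s_t$ has integral zero and vanishes on $\partial U$. By (C) it tends to $0$ in $C^1(\bar U)$, uniformly in $t$, as $\nu\to\mu$.

Fix $q>d$. The Bogovskii operator is a bounded linear right inverse of the divergence, from the mean-zero functions of $W^{1,q}_0(U)$ to $W^{2,q}_0(U)^d$ \cite[Section III.3]{Gal}. It gives $v_t$ with $\nabla\cdot v_t=s_t$ and $|v_t|\le C\|s_t\|_{C^1}d(\cdot,\partial U)$. Put $\beta=(j-v)/m$. Since $m\ge c\,d(\cdot,\partial U)$, the control $\alpha=\beta-b(m)$ satisfies
\[
|\alpha|\le\max_{i=0,1}|b(m^i)-b(m)|+|v|/m\to0\quad\text{uniformly as }\nu\to\mu.
\]
Finally $e^{-\int_1^t\lambda}m_t$ solves the linear forward equation with drift $\beta$ and zero boundary values. Testing against the functions in (B) identifies it with the law of the corresponding killed diffusion.
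\end{proof}

Let $O_\rho=\{W(\cdot,A)<\rho\}$. Choose $\rho<W(\mu,A)/2$ and $T$ with $G_TO_\rho\subset O_{\rho/2}$. Let $\tilde\Pm$ be the law of the stationary system with drift $\tilde b$. By Lemma \ref{finite}, \eqref{gir} and \eqref{good}, there is $c_0>0$ such that for all sufficiently small $\eta$,
\[
\tilde\Pm(m^N_0\in O_\rho,\ m^N_T\notin O_\rho)\le Ce^{-c_0N}.
\]
Stationarity and a union bound give, for every $k$,
\begin{equation}\label{flux}
\tilde\Pm(m^N_0\notin O_\rho,\ m^N_{kT}\in O_\rho)=\tilde\Pm(m^N_0\in O_\rho,\ m^N_{kT}\notin O_\rho)\le Cke^{-c_0N}.
\end{equation}

Apply Lemma \ref{steer} with $\eps^2=c_0/8$ and some $\nu\in\cB(A)$. Fix $k$ with $kT\ge2$ and $G_{kT}\nu\in O_{\rho/2}$. By Lemma \ref{finite} there is a neighbourhood $O$ of $\mu$, disjoint from $O_\rho$, from which the $\alpha$-system is in $O_\rho$ at time $kT$ with probability at least $\frac12$, for large $N$. By \eqref{gir}, the system with drift $\tilde b$ does the same with probability at least
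\[
\tfrac14\exp\big(-N(2\eps^2+2kT\eta^2)\big)\ge\tfrac14e^{-c_0N/2},
\]
after reducing $\eta$. Now \eqref{flux} gives $\tilde\Pm(m^N_0\in O)\le4Cke^{-c_0N/2}$.

If $\cA\subset\overline{\cB(A)}$, finitely many such sets $O$ cover $\cA\setminus O_\eps$. Together with $O_\eps$ they cover a neighbourhood of $\cA$, whose complement has exponentially small mass. This proves \eqref{conc}.\qed

\subsection{Proof of Theorem \ref{select}}

Given an expanding splitting, define $\cone_a(v)=\|Q_av\|_2-\|v-Q_av\|_2$ and $\lambda=(\lambda_1+\lambda_2)/2>1$.

\begin{lem}\label{conelem}
There is $\delta>0$ such that, for $a,a'\in A$ and $z,z'\in\cK$ with $\|z-a\|_2\le\delta$, $\|z'-a\|_2\le\delta$ and $\|gz-a'\|_2\le2\delta$,
\[
\cone_{a'}(gz-gz')\ge\lambda\,\cone_a(z-z').
\]
\end{lem}

\begin{proof}
Definition \ref{split} gives $\cone_{ga}(Dg(a)v)\ge\lambda\cone_a(v)+\frac12(\lambda_2-\lambda_1)\|v\|_2$. Take $v=z-z'$. By compactness of $A$, replacing $Dg(a)v$ by $gz-gz'$ and $ga$ by $a'$ changes the left side by $o(1)\|v\|_2$ as $\delta\to0$.
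\end{proof}

\begin{lem}\label{meagre}
Under Condition \ref{pair}, the set of $\mu$ for which $G_t\mu$ converges to a linearly unstable QSD is meagre in $\cP(U)$.
\end{lem}

\begin{proof}
Let $\pi$ be linearly unstable. The spectral projection of $DG_1(\pi)$ for the eigenvalues of modulus greater than $1$ gives an expanding splitting of $\{\pi\}$, with $T$ a large integer. Take $\delta$ from Lemma \ref{conelem}, and an open set $O\ni\pi$ such that $\bar O\cap\cK$ is within $L^2$ distance $\delta$ of $\pi$. For integers $j\ge2$ consider the closed sets
\[
Z=\{\mu:G_t\mu\in\bar O\text{ for all }t\ge j\}.
\]
By the Lindel\"of property, countably many sets of this kind cover the set in the statement. It suffices to show that $Z$ has empty interior.

If $\mu,\mu'\in Z$ then $\cone_\pi(G_j\mu'-G_j\mu)\le0$, for otherwise Lemma \ref{conelem} would make the two orbits separate exponentially. Suppose that $Z$ has an interior point $\mu$. We may take it to be a smooth density which is bounded below. Then $\mu+se\in Z$ for $e\in C_c^\infty(U)\cap H$ and small $s$, so $\cone_\pi(DG_j(\mu)e)\le0$. By (D) the vectors $DG_j(\mu)e$ are dense in $H$. Thus $\cone_\pi\le0$ on $H$, which is false on $Q_\pi H$.
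\end{proof}

Assume \eqref{conv}. Limits of orbits are QSDs and $\cP(U)$ is Polish. By Lemma \ref{meagre} and Baire's theorem, a dense set of initial conditions therefore converges to QSDs which are not linearly unstable. Such QSDs exist, and an attractor containing all of them has a dense basin. Part 1 follows from Theorem \ref{basin}.

A linearly stable QSD is an attractor, by linearisation in $L^2$ and (C). In particular it is isolated among the QSDs. If there were infinitely many, they would accumulate at a QSD $\pi\in\cK$ which is not linearly stable. Nor is $\pi$ linearly unstable, since a non-zero eigenvalue of a compact operator persists under small perturbations. So $\pi$ would be critical. As a finite union of attractors is an attractor, Part 2 follows from Part 1.\qed

\subsection{Proof of Theorem \ref{example}}

The QSD for the constant drift $a$ is $\pi_a\propto e^{ax}\cos(\pi x/2)$, whose mean is
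\[
M(a)=\tanh a-\frac{8a}{4a^2+\pi^2}=\sum_{k\ge1}\frac{8a}{4a^2+(2k+1)^2\pi^2}.
\]
The QSDs of $G$ are the $\pi_a$ with $f(a):=\gamma M(a)+h-a=0$. For $h\ge0$, the function $f(a)/a$ is strictly decreasing on $(0,\infty)$, and $\gamma M'(0)>1$. Hence $f$ has exactly one positive zero $a_+$. If $h=0$, the zeros are $0$ and $\pm a_+$.

\step1 We begin with a comparison principle. Along an orbit, let $c(t)$ be the drift and put $v=(\ln m_t)'$, $v_0=(\ln\pi_0)'$ and $r=v-v_0$. Then $v_0'\le-\pi^2/4$, and
\[
\partial_tv=\tfrac12v''+(v-c)v',\qquad\partial_tr=\tfrac12r''+(v-c)r'+v_0'\,(r-c).
\]
By (C), $c$ is $C^1$ for $t>0$. Schauder estimates then make $G_t\mu\in C^{2,1/2}[-1,1]$ continuous in $(t,\mu)$. The equation gives $m''=2cm'$ at $\pm1$. By Taylor's formula, $r\in C[-1,1]$ depends continuously on $(t,\mu)$, and $r(t,\pm1)=c(t)$. Continuity in time extends to $t=0$ if the initial density is $C^{2,1/2}$, comparable to $\pi_0$, and satisfies this boundary condition. We call such a density compatible.

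Suppose that $\min r(t_0)>a(t_0)$, where $\dot a=f(a)>0$. We claim that $\min r(t)>a(t)$ for all $t\ge t_0$. At a first time of contact, $m_t/\pi_a$ is non-decreasing, so $m_t$ has mean at least $M(a)$ and $c-a\ge f(a)>0$. The contact point is thus interior, and there $\partial_tr\ge\frac{\pi^2}4f(a)>\dot a$. This is a contradiction. The symmetric statement holds for $\max r$. It follows that $\pi_a$ is an attractor whenever $f$ changes sign from positive to negative at $a$.

\step2 Write $\tilde\mu\gg\mu$ if $\min(\tilde r-r)>0$, and $\tilde\mu\succeq\mu$ if $\tilde r\ge r$. Every $\mu\in\cA$ is a $W$-limit of compatible $\tilde\mu\gg\mu$. To see this, take $\tilde r=r+\eps(1-\psi)+\beta\psi$, where $\psi$ is smooth, $0\le\psi\le1$, $\psi(\pm1)=1$ and $\int\psi\le\eps$. Compatibility reads $\beta=\tilde c-c$, which has a solution in $(0,2\gamma)$ by the intermediate value theorem. With Step 1 this gives
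\begin{equation}\label{edge}
f(a)=0\text{ and }f>0\text{ on }(a,a_+)\quad\Longrightarrow\quad\pi_a\in\overline{\cB(\pi_{a_+})}.
\end{equation}

Let $a_*<0$ be the largest minimiser of $\gamma M(a)-a$ on $(-\infty,0]$, and let $-h_*<0$ be the minimum. For $h=h_*$, \eqref{edge} applies to $a_*$. Theorem \ref{basin} gives a neighbourhood $O$ of $\pi_{a_*}$ which has exponentially small mass for every $h$ near $h_*$. Since $M$ is analytic, for $h$ slightly below $h_*$ the function $f$ has a zero $a_h$ with $f'(a_h)<0$, and $a_h\to a_*$ as $h\uparrow h_*$. Then $\pi_{a_h}\in O$ is an attractor. This proves Part 2.

\step3 We show that the order is preserved above orbits in $\cA$. First, every $\mu\in\cA$ is log-concave. Along its orbit $c$ and $\dot c$ are bounded, and conjugation by $e^{c(t)x}$ turns the linear equation with drift $c(t)$ into a heat equation with bounded potential. Its unit-time kernels are therefore uniformly comparable to $\pi_0(x)\pi_0(y)$. By Birkhoff's contraction theorem, $\mu$ is the limit of the normalised solutions started from $\delta_0$ at time $-n$. These are log-concave by Pr\'ekopa's theorem. The strong maximum principle for $v'$ then gives $v'<0$.

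For a second orbit, $z=\tilde r-r$ solves
\[
\partial_tz=\tfrac12z''+(\tilde v-\tilde c)z'+v'\,(z-(\tilde c-c)),\qquad z(t,\pm1)=\tilde c-c.
\]
If $z\ge0$ up to a time $t>0$ and $\min z(t)=0$, this forces $\tilde c(t)=c(t)$. Ordered measures with equal means coincide, so $z(t)\equiv0$. Since $G_t$ is injective by (D), the relation $\tilde\mu\gg\mu$ is preserved.

\step4 Let $h=0$ and $A=\{\pi_{a_+},\pi_{-a_+}\}$. We claim that every recurrent point $\mu$ lies in $\overline{\cB(A)}$. For QSDs this follows from \eqref{edge}. Otherwise $c$ is not constant along the orbit, and after a reflection we may assume $\bar c=\sup_{t\geq0}c(t)>0$. We compare with time translates, as in Hirsch's theory of monotone flows \cite{Hir}. Take a compatible $\tilde\mu\gg\mu$ and let
\[
s_*=\sup\big\{\sigma:\text{for some }t,\ G_t\tilde\mu\gg G_{t+s}\mu\text{ for all }s\in[0,\sigma]\big\}>0.
\]
Choose $t_k\to\infty$ with $G_{t_k}\mu\to\mu$ and $G_{t_k}\tilde\mu\to\mu_1$. Then $G_t\mu_1\succeq G_{t+s}\mu$ for $t\ge0$ and all finite $s\in[0,s_*]$.

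Suppose that $s_*<\infty$. If $G_1\mu_1\gg G_{1+s}\mu$ for all $s\in[0,s_*]$, continuity contradicts the definition of $s_*$. By Step 3, therefore, $G_1\mu_1=G_{1+s_0}\mu$ for some $s_0\in[0,s_*]$. Thus $c(t+s_0)\ge c(t+s)$ for $t\ge1$ and $s\in[0,s_*]$. So $c$ is eventually monotone, and hence constant by recurrence, which we have excluded.

Thus $s_*=\infty$, and the drift along the orbit of $\mu_1$ is always at least $\bar c$. The argument of Step 1, with $\dot a=\bar c-a$, shows that $\min r$ becomes positive along this orbit. Hence $\mu_1\in\cB(\pi_{a_+})$, and so $\tilde\mu\in\cB(\pi_{a_+})$. By Step 2 the claim follows.

A limit point of $\Psi^N$ is invariant, and so is carried by recurrent points. By Theorem \ref{basin} it is carried by $A$. It is symmetric, because the stationary law is unique. This proves Part 1.\qed

\section{The Entropy Inequality - Theorem \ref{entropy}}

Condition \ref{pair} is assumed in this section. The space $\mathcal D=\{\nabla\cdot a:a\in C_c^\infty(U;\R^d)\}$ is dense in $H$, as $U$ is connected.

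\subsection{A Non-Degenerate Central Limit Theorem}

\begin{prop}\label{clt}
Fix $t\ge2$, start from a deterministic configuration, and let $\zeta^N=\sqrt N(G_2m^N_t-G_{t+2}m^N_0)\in H$.
\begin{enumerate}
\item $\E\|\zeta^N\|_2\le C_t$ whenever $m^N_0\in\cP_*$.
\item If $m^N_0\to\nu$, then $\zeta^N$ converges in law in $H$ to a centred Gaussian vector $\zeta$. For each $e\in\mathcal D$ there is $C_e$, independent of $t$ and $\nu$, such that
\begin{equation}\label{cm}
\langle DG_t(G_2\nu)e,f\rangle^2\le C_e\operatorname{Var}\langle\zeta,f\rangle,\qquad f\in H.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We switch the noise off at time $t$. That is, we continue $u^N_s$ on $[t,t+2]$ by the deterministic equation in (D), and continue $m^N_s$ as its normalisation. Then \eqref{ito} and \eqref{duh} hold with the martingale stopped at time $t$. Let $\bar u_s$ be the deterministic solution started from $m^N_0$, let $\bar m_s$ be its normalisation, and put $Y_s=u^N_s-\bar u_s$.

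\step1 A Fourier expansion of a smooth periodic extension gives $K(x,y)=\sum_la_l(x)c_l(y)$ with $\sum_l\|a_l\|_\infty\|c_l\|_\infty<\infty$. Thus $\|b(m^N_s)-b(\bar m_s)\|_\infty\le\sum_l\|a_l\|_\infty|(m^N_s-\bar m_s)(c_l)|$. Now \eqref{duh}, \eqref{norm} and Gronwall's inequality give, for $s\le t+2$ and $f\in C_b(U)$,
\begin{equation}\label{mom}
\|Y_s(f)\|_{\Pm,2}+\|(m^N_s-\bar m_s)(f)\|_{\Pm,2}\le C\|f\|_\infty N^{-1/2}.
\end{equation}
Let $P$ correspond to the drift $b(\bar m_s)$. For $s\in[t+1,t+2]$,
\[
Y_s(f)=Y_t(P_{t,s}f)+\int_t^su^N_{s'}\big((b(m^N_{s'})-b(\bar m_{s'}))\cdot\nabla P_{s',s}f\big)ds'.
\]
The kernel of $P_{t,s}$ is bounded, so \eqref{mom} bounds the density of the first term at each point. For the second, \eqref{grad} gives $u^N_{s'}(|\nabla P_{s',s}f|)\le C(s-s')^{-1/2}\|f\|_2$. Here we use the supremum bound on the gradient for $s'\le t+\frac12$, and the boundedness of the density $u^N_{s'}$ afterwards. Hence $\E\|Y_s\|_2\le CN^{-1/2}$. Part 1 follows from \eqref{norm}, since $G_2m^N_t\in\cK$.

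\step2 Suppose that $m^N_0\to\nu$, and let $u_s$ and $m_s$ be the solutions started from $\nu$. We have $Y_{t+2}=D\Phi_1(u_{t+1})Y_{t+1}+o_\Pm(N^{-1/2})$. The operator is compact, so $\sqrt NY_{t+2}$ is tight in $L^2$. For $f\in C_c^\infty(U)$ let $\psi$ solve the adjoint linearised equation
\[
\big(\partial_s+\tfrac12\Delta+b(m_s)\cdot\nabla\big)\psi_s+\int\big(K(x,\cdot)-b(m_s,x)\big)\cdot\nabla\psi_s(x)\,m_s(dx)=0,\qquad\psi_{t+2}=f,
\]
with zero boundary values. The integral is bounded by $C\|\nabla\psi_s\|_\infty$, so Duhamel iteration gives a solution, which lies in every $W^{2,1}_q$. For a positive measure $u$ set
\[
\mathcal R_s(u)=u(1)\iint K(x,y)\cdot\nabla\psi_s(x)\,(\hat u-m_s)(dx)\,(\hat u-m_s)(dy).
\]
By \eqref{ito},
\begin{equation}\label{lin}
Y_{t+2}(f)=M^\psi_t+\int_0^{t+2}\big(\mathcal R_s(u^N_s)-\mathcal R_s(\bar u_s)\big)ds.
\end{equation}
Since $\mathcal R_s$ is quadratic in $\hat u-m_s$ and $\bar m_s\to m_s$, the expansion of $K$ and \eqref{mom} show that the integral is $o(N^{-1/2})$ in $L^1(\Pm)$. The martingale $\sqrt NM^\psi$ has jumps of size $O(N^{-1/2})$. By (A), its predictable bracket at time $t'\leq t$ converges in probability to
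\[
\int_0^{t'}u_s(1)^2\Big(m_s(|\nabla\psi_s|^2)\,ds+\operatorname{Var}_{m_s}(\psi_s)\,dJ_s\Big),\qquad J_s=-\ln u_s(1).
\]
The martingale central limit theorem \cite[Theorem 7.1.4]{EK} and tightness show that $\sqrt NY_{t+2}$ converges to a centred Gaussian vector $\zeta'$, with
\[
\operatorname{Var}\langle\zeta',f\rangle\ge u_2(1)^2\int_1^2m_s(|\nabla\psi_s|^2)\,ds.
\]

\step3 Let $e=\nabla\cdot a\in\mathcal D$ and $\theta(s)=\langle e,\psi_s\rangle$. For $s\in[1,2]$, $m_s$ is bounded below on the support of $a$, uniformly in $\nu$. Integration by parts and the equation for $\psi$ then give $\theta(s)^2+\dot\theta(s)^2\le C_em_s(|\nabla\psi_s|^2)$. Hence $u_2(1)^2\theta(2)^2\le C_e\operatorname{Var}\langle\zeta',f\rangle$. By duality,
\[
u_2(1)\theta(2)=\big\langle D\Phi_t(u_2)\,u_2(1)e,\,f\big\rangle.
\]
The resulting inequality extends by density to all $f\in L^2$. The derivative of $u\mapsto\hat u$ at $u_{t+2}$ sends $D\Phi_t(u_2)u_2(1)e$ to $DG_t(m_2)e$, and sends $\zeta'$ to the limit $\zeta$ of $\zeta^N$. This proves Part 2.
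\end{proof}

\subsection{Proof of Theorem \ref{entropy}}

We work along a subsequence with $\Psi^N\to\Psi$. Let $\mathbf X_j$ be the configuration of the stationary system at time $jT$, and let $Z_j=G_2m^N_{jT}\in\cK$. Proposition \ref{clt} and \eqref{good} give
\begin{equation}\label{err}
\E\|Z_{j+1}-gZ_j\|_2\le CN^{-1/2}.
\end{equation}
Take $\delta$ as in Lemma \ref{conelem}, and so small that for $a,a'\in A$,
\begin{equation}\label{wide}
\|a-a'\|_2\le2\delta,\quad\|v-Q_{a'}v\|_2\le\tfrac14\|Q_{a'}v\|_2\quad\Longrightarrow\quad\cone_a(v)\ge\tfrac12\|Q_{a'}v\|_2.
\end{equation}

\step1 We reduce the theorem to a bound on mutual information. As $A$ is an attractor, it has arbitrarily small open neighbourhoods $\mathcal O$ in $\cK$ with $g\bar{\mathcal O}\subset\mathcal O$ and $\bar{\mathcal O}\subset\cB(A)$. By Poincar\'e recurrence $\Psi(\bar{\mathcal O}\setminus A)=0$. Partition such an $\mathcal O$ into finitely many cells $E_1,E_2,\dots$ with $\Psi$-null boundaries, each $E_i$ lying within $\delta$ of a point $a_i\in A$. Put $E_0=\cK\setminus\mathcal O$.

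Let $\xi_j$ be the index of the cell containing $Z_j$, and write $\xi_i^j=(\xi_i,\dots,\xi_j)$. With $\mathsf H$ denoting Shannon entropy, let
\[
h_N=\lim_n\tfrac1n\mathsf H(\xi_1^n)=\inf_n\tfrac1n\mathsf H(\xi_1^n).
\]
For fixed $n$, $(Z_0,\dots,Z_n)$ converges in law to $(z,\dots,g^nz)$ with $z\sim\Psi$. Almost every orbit outside $A$ stays in $E_0$. Therefore
\begin{equation}\label{usc}
\limsup_Nh_N\le\Psi(A)\,h_{\Psi_A}(g).
\end{equation}

Fix an integer $L$, and let $I_n=I(\mathbf X_L;\xi_L^{L+n}\mid\mathbf X_0)$ be the conditional mutual information. It is non-decreasing in $n$. By the Markov property and stationarity,
\[
\mathsf H(\xi_0^{L+n}\mid\mathbf X_0)\ge\mathsf H(\xi_L^{L+n}\mid\mathbf X_0)=\mathsf H(\xi_0^n\mid\mathbf X_0)+I_n.
\]
Iterating, we get $\mathsf H(\xi_0^{jL+n})\ge jI_n$ for all $j$. Hence
\begin{equation}\label{mi}
Lh_N\ge I_n\quad\text{for every }n.
\end{equation}

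\step2 We show that the future itinerary confines $Z_L$ to a thin set. Take $n=\lceil\ln N/\ln\lambda\rceil$ and $R\ge1$. For a word $\omega=(\omega_0,\dots,\omega_n)$ with no zero letter, consider sequences $z_j\in E_{\omega_j}$ whose errors $\eps_j=\|z_{j+1}-gz_j\|_2$ satisfy
\[
\max_j\eps_j\le\delta,\qquad\sum_j\lambda^{-j}\eps_j\le RN^{-1/2}.
\]
Let $S(\omega)$ be the closure of the set of their starting points. For other words let $S(\omega)=\emptyset$. For two such sequences, Lemma \ref{conelem} shows that $y_j=\cone_{a_{\omega_j}}(z_j-z_j')$ satisfies $y_{j+1}\ge\lambda y_j-C(\eps_j+\eps_j')$. Since $y_n\le C$,
\begin{equation}\label{thin}
\cone_{a_{\omega_0}}(z-z')\le CRN^{-1/2}\quad\text{for all }z,z'\in S(\omega).
\end{equation}
Define
\[
\alpha_N=\Pm\big(Z_L\in S(\xi_L^{L+n})\mid\mathbf X_0\big),\qquad\beta_N=\max_\omega\Pm\big(Z_L\in S(\omega)\mid\mathbf X_0\big).
\]
The sequence $Z_j$ can leave $\mathcal O$ only through an error larger than a fixed constant. As $nN^{-1/2}\to0$, \eqref{err} and Markov's inequality give
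\begin{equation}\label{alpha}
\E\big[(1-\alpha_N)\mathbf 1_{Z_0\in\mathcal O}\big]\le C/R+o(1).
\end{equation}
Given $\mathbf X_0$, the event $\{Z_L\in S(\xi_L^{L+n})\}$ has probability $\alpha_N$ under the joint law of $(\mathbf X_L,\xi_L^{L+n})$, and at most $\beta_N$ under the product of the marginals. The data processing inequality gives
\begin{equation}\label{fano}
I_n\ge\E\big[\alpha_N\ln(1/\beta_N)\big]-\ln2.
\end{equation}

\step3 Let $\mathsf J_L=\prod_{j<L}\mathsf J\circ g^j$, and assume $(\lambda_1/\lambda_2)^L\le\frac14$. We claim that along any configurations with $m^N_0\to\nu\in A$,
\begin{equation}\label{beta}
\limsup_N\beta_N\le CR^k/\mathsf J_L(z),\qquad z=G_2\nu,
\end{equation}
where $C\geq1$ does not depend on $L$, $R$ or $\nu$.

By compactness of $A$ and density of $\mathcal D$, there is a finite family of $k$-dimensional subspaces of $\mathcal D$ such that, for each $z\in A$, some member $\mathcal V$ satisfies $\cone_z(e)\ge\frac12\|e\|_2$ for all $e\in\mathcal V$. Write $\mathsf D=Dg^L(z)$. By Proposition \ref{clt} with $t=LT$, $\sqrt N(Z_L-g^LZ_0)$ converges in law to a Gaussian vector $\zeta$. Summing \eqref{cm} over an orthonormal basis of $\mathcal V$ shows that, in law,
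\[
\zeta=c\,\mathsf D\theta+\zeta''.
\]
Here $\theta$ is a standard Gaussian vector in $\mathcal V$, $\zeta''$ is independent of $\theta$, and $c$ does not depend on $L$ or $\nu$.

Since $Z_L\to g^Lz$ in probability, we need only consider words with $\|a_{\omega_0}-g^Lz\|_2\le2\delta$. For these, \eqref{wide} gives $\cone_{a_{\omega_0}}(\mathsf De)\ge\frac12\|\mathsf DQ_ze\|_2$ on $\mathcal V$. Let $S'$ be the $1$-neighbourhood of $\sqrt N(S(\omega)-g^LZ_0)$. Convergence in the Prokhorov metric gives $\Pm(Z_L\in S(\omega)\mid\mathbf X_0)\le\Pm(\zeta\in S')+o(1)$, uniformly in $\omega$.

Condition on $\zeta''$. By \eqref{thin}, any two values of $\theta$ for which $\zeta\in S'$ differ by an element of the ellipsoid $\{e\in\mathcal V:\|\mathsf DQ_ze\|_2\le CR\}$. As $\|Q_ze\|_2\ge\frac12\|e\|_2$, this has volume at most $CR^k/\mathsf J_L(z)$. The density of $\theta$ is bounded, so \eqref{beta} follows.

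\step4 Let $C_1=\max_A\ln\mathsf J$. By \eqref{mi}, \eqref{alpha} and \eqref{fano},
\[
Lh_N\ge\E\big[\mathbf 1_{Z_0\in\mathcal O}\min(\ln(1/\beta_N),C_1L)\big]-C_1L\,(C/R+o(1))-\ln2 .
\]
The integrand is a non-negative function of $m^N_0$. Skorokhod's representation theorem, Fatou's lemma, \eqref{beta} and the invariance of $\Psi$ give
\[
\liminf_Nh_N\ge\int_A\ln\mathsf J\,d\Psi-\frac{\ln(2CR^k)}L-\frac{CC_1}R.
\]
Let $L\to\infty$, then $R\to\infty$, and use \eqref{usc}.\qed

\section{Universality - Theorem \ref{univ} and Corollary \ref{cor}}\label{secuniv}

Let $n=\dim D+1\ge3$ and let $S=\{p\in[0,1]^n:\sum p_i=1\}$. Fix points $0=x_0<x_1<\dots<x_n<x_{n+1}=1$ such that $\{x_1,\dots,x_n\}$ is not invariant under any reflection. Given an even function $w$ vanishing near the differences $x_i-x_j$, $1\le i,j\le n$, define
\[
\phi_p(x)=\sum_{i=1}^np_iw(x-x_i),\qquad R_j(p)=\int_{x_j}^{x_{j+1}}e^{2\phi_p(x)}dx,\quad0\le j\le n.
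\]
Given positive conductances $c=(c_0,\dots,c_n)$, which may depend on $p$, define
\[
(L_cp)_i=c_i(p_{i+1}-p_i)-c_{i-1}(p_i-p_{i-1}),\qquad F_c(p)=L_cp-\Big(\sum_i(L_cp)_i\Big)p,
\]
where $p_0=p_{n+1}=0$. Thus $F_c$ drives the conditional law of a nonlinear random walk killed at both ends. We shall see that $F_{1/R}$ governs the masses in deep wells placed at $x_1,\dots,x_n$.

\subsection{Construction of the Interaction}

\begin{prop}\label{design}
One can identify $D$ affinely with an ellipsoid, whose concentric double $2D$ lies in the interior of $S$, so that the following holds. For every $\eta>0$ there are $w\in C_c^\infty(\R)$ as above and a smooth $\varkappa_0>0$ such that $\|F_{1/R}/\varkappa_0-F\|_{C^r(D)}<\eta$, and all orbits of $F_{1/R}$ in $S$ enter $\operatorname{int}D$ by a fixed time and remain there.
\end{prop}

\begin{proof}
\step1 We first realise $F$ exactly with smooth conductances. On the chamber $S'=\{p\in S:0<p_1<\dots<p_n\}$ define
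\[
c^0_j(p)=\frac{1-\frac12p_n-\sum_{i\le j}p_i}{p_{j+1}-p_j}>0,\qquad0\le j\le n.
\]
Then $L_{c^0(p)}p=-p$, so $F_{c^0}=0$. Fix $p^*\in S'$ and take the constant conductances $c^*=c^0(p^*)$. By the Perron-Frobenius theorem, $p^*$ is linearly stable for $F_{c^*}$ and attracts all of $S$. Identify $D$ with a sublevel set of a quadratic Lyapunov function, so small that $2D\subset S'$ and this function is strictly decreasing on $2D\setminus\{p^*\}$.

Extend $F$ slightly beyond $D$, and join it to $F_{c^*}$ by a convex combination in a thin shell where both fields point inward. We obtain a field $\bar F$ on $S$, equal to $F$ on $D$, all of whose orbits enter $\operatorname{int}D$. The field $Y=\bar F-F_{c^*}$ has compact support in $S'$, and $\sum Y_i=0$. Take $0\leq\vartheta\in C_c^\infty(S')$ equal to $1$ on this support, and put
\[
c_j(p)=c_j^*+\frac{\sum_{i\le j}Y_i(p)}{p_{j+1}-p_j}+C\vartheta(p)c^0_j(p).
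\]
These are positive for large $C$, and $F_c=\bar F$ because $F_c$ is linear in $c$.

\step2 Extend $1/c_j$ to a non-negative function in $C_c^\infty(\R^n)$, convolve it with a Gaussian of small variance $1/k$, and replace the integral by a Riemann sum. This approximates $1/c_j$ in $C^r(S)$, as closely as we wish, by
\[
\rho_j(p)=e^{-k|p|^2/2}\sum_{l\in I_j}\theta_le^{v_l\cdot p},\qquad\theta_l>0,\quad v_l\in\R^n.
\]
Here the $I_j$ are disjoint finite index sets, and $k$ is the same for all $j$.

\step3 For $l\in I_j$ choose $s_l\in(x_j,x_{j+1})$, in such a way that none of $s_l$, $2s_l$ and $s_l\pm s_{l'}$ ($l\ne l'$) lies in the countable group generated by the $x_i$. The numbers $d_{li}=|s_l-x_i|$, $1\le i\le n$, are then distinct, and differ from all $|x_i-x_{i'}|$.

Suppose that all $n$ distances from a point $x$ to $x_1,\dots,x_n$ are among the $d_{li}$. By our choice, the resulting relations $x-x_{i'}=\pm(s_l-x_i)$ all have the same $l$ and the same sign. So $\{x_1,\dots,x_n\}$ is invariant under a reflection, which we excluded, or under translation by $x-s_l$. Hence $x=s_l$.

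Fix a small $\eta_0>0$. For large $M$ define
\[
2w(z)=M+(v_l)_i\quad\text{if }\big||z|-d_{li}\big|<\tfrac12\eta_0\theta_l,\qquad w(z)=0\quad\text{otherwise}.
\]
On the interval of length $\eta_0\theta_l$ centred at $s_l$ we have $2\phi_p=M+v_l\cdot p$. Outside these intervals at least one $w(x-x_i)$ vanishes, by the previous paragraph and compactness. There $2\phi_p\le M(1-\min_ip_i)+C$.

Let $\varkappa_0=\eta_0^{-1}e^{-M-k|p|^2/2}$. It follows that as $M\to\infty$, $\varkappa_0R_j\to\rho_j$ in $C^r$ on compact subsets of the interior of $S$. Moreover $C^{-1}\le\varkappa_0R_j\le C$ on $S$, uniformly in $M$. By the latter bounds, all orbits of $F_{1/R}/\varkappa_0=F_{1/(\varkappa_0R)}$ lie after time $1$ in a compact subset of the interior which does not depend on $M$. On this set, and on $D$, the field is as close to $\bar F$ as we wish. Both conclusions follow. Finally we fix $M$ and mollify $w$, which changes the $R_j$ arbitrarily little in $C^r(S)$.
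\end{proof}

\subsection{The Limit of Deep Wells}

We fix this $w$. From now on constants are independent of a small parameter $\eps$. Let $\chi_i$ be a smooth probability density, symmetric about $x_i$ and supported in the \emph{well} $[x_i-\eps,x_i+\eps]$. Put
\[
\varrho=\eps+\sum_{i=1}^n\chi_i,\qquad V=-\tfrac12\ln\varrho.
\]
We use the inner product $(h,g)=\int\varrho hg$ on $L^2(0,1)$, with norm $|h|$. On $H^1_0(0,1)$ we use $\|h\|^2=\eps^{-1}\int\varrho h'^2$, with dual norm $\|\cdot\|_*$. Note that $\|h\|_\infty\le\|h'\|_2\le\|h\|$, so $|h|\le C\|h\|$.

Fix $\ell_i\in C_c^\infty((0,1);[0,1])$ with disjoint supports and $\ell_i=1$ near $x_i$. Set
\[
q_i=(h,\ell_i),\qquad p=q\Big/\sum_iq_i,\qquad\iota q=\sum_iq_i\chi_i/\varrho.
\]
We shall use two inequalities:
\begin{equation}\label{two}
|h-\iota q|\le C\sqrt\eps\,\|h\|,\qquad\eps^{-1}\int\varrho\,\big(w'*(\varrho h)\big)^2\le C|h|^2.
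\end{equation}
The first holds because $h$ oscillates by at most $C\sqrt\eps\|h\|$ on a well, and $\varrho=\eps$ elsewhere. For the second, $w'*(\varrho h)$ is bounded by $C|h|$ everywhere. On the wells it equals $\eps\,w'*h$, which is bounded by $C\sqrt\eps|h|$.

Write the unnormalised law as $u=\varrho h$ and use the slow time $s=\eps t/2$. The forward equation becomes the case $a=0$ of
\begin{equation}\label{slow}
(\dot h,g)+\eps^{-1}\int\varrho\,(h'+2\phi'h)g'=\sum_ia_i(p)\,(\ell_ih,g),\qquad g\in H^1_0,
\end{equation}
where $\phi=w*m$ and $m=\hat u$. The right side is an auxiliary cut-off. Choose a smooth tangent field $Y$, compactly supported in $\operatorname{int}S\setminus D$, such that $F^\sharp=F_{1/R}+Y$ points strictly outward on $\partial(2D)$, and take $a_i=Y_i/p_i$. Let $f^s$ be the flow of $F^\sharp$.

Equation \eqref{slow} is homogeneous and preserves positivity. Let $\cT_s$ be its solution map, normalised so that $\sum q_i=1$, in the coordinates $(p,y)=(q,h-\iota q)$. We call a non-negative solution on $[0,3]$ \emph{admissible} if it starts from $\iota p$ with $p\in S$, or if it solves the equation with $a=0$ and $\varrho h(0)\in\cA$.

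\begin{lem}\label{wells}
Admissible solutions satisfy $C^{-1}\le u_s(1)\le C$, $\ W(m_s,\sum p_i(s)\delta_{x_i})\le C\eps$ and $|\dot p|\le C$.
\end{lem}

\begin{proof}
Let $B=\|w'\|_\infty\ge|\phi'|$. In slow time the generator is $\cL g=(\eps\varrho)^{-1}((\varrho g')'-2\varrho\phi'g')$. Let $\kappa(x)=2|\int_{x_i}^x\chi_i|$ on the $i$th well, and $\kappa=1$ elsewhere. Then $\kappa(x_i)=0$ and $|\kappa'|\le2\varrho$. If $\varrho g'=\eps\kappa\sigma$, with $\sigma$ piecewise $C^1$ and jumping only at the $x_i$, then $g\in W^{2,\infty}$ and
\begin{equation}\label{gen}
\varrho\,\cL g=\kappa(\sigma'-2\phi'\sigma)+\kappa'\sigma.
\end{equation}

On each component $(z-l,z+l)$ of $(-1,2)\setminus\{x_1,\dots,x_n\}$ put $\Lambda_0(x)=\cosh(kl)-\cosh(k(x-z))$, where now $k=2B+1$. Then $\Lambda_0''+2B|\Lambda_0'|\le-1$, and on $[0,1]$ the function $\Lambda_0$ is comparable to the distance to $\{x_1,\dots,x_n\}$. Taking $\sigma=\Lambda_0'$ in \eqref{gen}, with a suitable constant of integration, gives a function $\Lambda$ with
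\[
\Lambda_0\le\Lambda\le\Lambda_0+C\eps,\qquad\cL\Lambda\le-\frac c\eps\Lambda+C\mathbf 1_{\rm wells}.
\]
Next take $\sigma=c_1e^{2Bx}$ on $(0,x_1)$, $\sigma=0$ on $(x_1,x_n)$ and $\sigma=-c_2e^{-2Bx}$ on $(x_n,1)$. For suitable bounded $c_1,c_2>0$ this gives a function $0\le\Theta\le1$, vanishing at $0$ and $1$, with $\Theta\ge1-C\Lambda_0$ and $\cL\Theta\ge-C\mathbf 1_{\rm wells}$. In particular $\mathbf 1_{\rm wells}\le2\Theta$.

Killing can only decrease $u_s(\Lambda)$, and the $a_i$ are bounded. Hence $\frac d{ds}u_s(\Theta)\ge-Cu_s(\Theta)$, and the ratio $Z=u_s(\Lambda)/u_s(\Theta)$ satisfies
\[
\dot Z\le(C-c/\eps)Z+C.
\]
At $\iota p$ we have $Z\le C\eps$. On $\cA$ the same holds, since for fixed $\eps$ the ratio is bounded along orbits defined for all negative times. Thus $m_s(\Lambda_0)\le C\eps$ and $m_s(\Theta)\geq\frac12$ throughout, which gives the first two claims. The third follows from $|\cL\ell_i|\le C\Lambda_0/\eps$.
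\end{proof}

\begin{prop}\label{limit}
There is $\delta>0$ such that, as $\eps\to0$, the map $(s,p,y)\mapsto\cT_s(p,y)-(f^s(p),0)$ and its derivatives of every order tend to zero uniformly on $[1,2]\times2D\times\{|y|\le\delta\}$. For small $\eps$, $\cA$ is contained in $\operatorname{int}D\times\{|y|<\delta\}$.
\end{prop}

\begin{proof}
\step1 We first prove an energy estimate. Fix an admissible solution with slow path $\bar p$. Put $\bar\phi=\phi_{\bar p}$ and $E(v)=\int\varrho e^{2\bar\phi}v^2$. Suppose that
\begin{equation}\label{linear}
(\dot v,g)+\eps^{-1}\int\varrho(v'+2\phi'v)g'=\mathsf f(g),\qquad\eps^{-1}\int\varrho(\phi'-\bar\phi')^2\le\delta_1.
\end{equation}
Test with $g=e^{2\bar\phi}v$. As $\bar\phi$ vanishes near the wells, $\|g\|$ and $\|v\|$ are comparable. We have $v'+2\phi'v=e^{-2\bar\phi}(g'+2(\phi-\bar\phi)'g)$, so the second term on the left is at least $(c-C\sqrt{\delta_1})\|g\|^2$. Also $\partial_s\bar\phi$ is bounded, by Lemma \ref{wells}. For a small fixed $\delta_1$ we conclude that
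\begin{equation}\label{energy}
\tfrac d{ds}E(v)+c\|v\|^2\le CE(v)+C\|\mathsf f\|_*^2.
\end{equation}

For the admissible solution itself, Lemma \ref{wells} gives $\|\phi'-\bar\phi'\|_\infty\le C\eps$. So \eqref{energy} applies, with $\|\mathsf f\|_*\le C|h|$. On $\cA$, \eqref{two} gives $E(h)\le C+C\eps\|h\|^2$, and hence $|h(1)|^2\le C+Ce^{-c/\eps}|h(0)|^2$. We divide by $u_1(1)^2\geq c$ and take the supremum over $\cA$, which is finite for each $\eps$. This gives $|h|\le C$ on $\cA$. All admissible solutions are therefore bounded in the norm
\[
\|h\|_{\mathbb X}^2=\sup_s|h|^2+\int\big(\|h\|^2+\|\dot h\|_*^2\big)ds.
\]

\step2 We bound the derivatives of $\cT$. Rescale $[0,s]$ to $[0,1]$, so that $s\in[\frac12,3]$ becomes a parameter in \eqref{slow}. By \eqref{two},
\[
\Big|\eps^{-1}\int\varrho\,(w'*(\varrho v))\,hg'\Big|\le C|v|\,\|h\|\,\|g\|.
\]
The denominators $u(1)$ and $\sum q_i$ are bounded below near an admissible solution. So the equation and its initial condition define a smooth map of $(h,s,h(0))$ into $L^2(0,1;H^{-1})\times L^2$, whose derivatives are bounded in our norms on an $\mathbb X$-ball of fixed radius about this solution. Its linearisation in $h$ has the form \eqref{linear}, with additional terms of dual norm at most $C(1+\|h\|)|v|$. By Lions' theorem, \eqref{energy} and Gronwall's inequality, the linearisation is invertible with uniformly bounded inverse.

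The implicit function theorem now gives $\delta>0$ such that $\cT$ is defined on $[\frac12,3]\times S\times\{|y|\le2\delta\}$, with derivatives of each order bounded uniformly in $\eps$. The corresponding solutions are within $C\delta$ in $\mathbb X$ of admissible ones. After reducing $\delta$, \eqref{two} shows that they too satisfy \eqref{energy}.

\step3 We identify the limit. Take any sequence of these solutions, or of admissible ones, with $\eps\to0$. Testing \eqref{slow} with $\ell_i$ bounds $q$ in $H^1(0,3)$. Along a subsequence, $q$ converges uniformly and $h$ converges weakly in $L^2(0,3;H^1_0)$. We keep the same names for the limits. By \eqref{two}, $h(s,x_i)=q_i(s)$ for almost every $s$. For Lipschitz $g$ we have
\[
\Big|(h,g)-\sum_iq_ig(x_i)\Big|\le C\sqrt\eps\,|h|\,\|g\|_{W^{1,\infty}},
\]
so $\phi'\to\phi_p'$ uniformly. For smooth $g\in H^1_0$ which are constant near $x_1,\dots,x_n$, we may therefore pass to the limit in \eqref{slow}:
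\[
\sum_i\dot q_i\,g(x_i)+\int e^{-2\phi_p}(e^{2\phi_p}h)'g'=\sum_ia_i(p)q_i\,g(x_i).
\]
It follows that $e^{-2\phi_p}(e^{2\phi_p}h)'$ is constant on $(x_j,x_{j+1})$, and integration shows that it equals $(q_{j+1}-q_j)/R_j(p)$. Thus $\dot q_i=(L_{1/R(p)}q)_i+a_i(p)q_i$. This gives $\dot p=F^\sharp(p)$, or $\dot p=F_{1/R}(p)$ when $a=0$.

Now consider $y=h-\iota q$ at a time $s\ge\frac12$. By \eqref{two}, $\int|y|^2ds\le C\eps$, so $|y(s')|^2\le C\sqrt\eps$ for some $s'\in[s-\sqrt\eps,s]$. Since $(y,\ell_i)=0$, we have $\int\chi_iy=-\eps\int\ell_iy=O(\sqrt\eps)$. Also $\int\chi_i^2/\varrho=1+O(\eps^2)$. Hence
\[
E(h)=\sum_iq_i^2+E(y)+O(\sqrt\eps).
\]
By \eqref{energy}, $E(h(s))\le E(h(s'))+C\sqrt\eps$, and $q$ is equicontinuous. It follows that $|y(s)|\to0$, uniformly in $s$.

This proves uniform convergence of $\cT$ on the set in Step 2. Interpolation with the derivative bounds gives the first claim. On $\cA$, it shows that $|y|\to0$ and that slow paths converge along subsequences to orbits of $F_{1/R}$ which lie in $S$ for all $s\in\R$. These lie in $\operatorname{int}D$ by Proposition \ref{design}, which gives the second claim.
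\end{proof}

\subsection{Proof of Theorem \ref{univ}}

We use the graph transform theorem for overflowing manifolds in the following form.

\begin{theo}[\cite{HPS,BLZ}]
Let $f$ be a smooth diffeomorphism defined near a closed ellipsoid $D'$, with $D'\subset f(\operatorname{int}D')$. Let $y$ range over a Hilbert space, and let $\cT$ be sufficiently $C^{r+1}$-close to $(p,y)\mapsto(f(p),0)$ on the box $D'\times\{|y|\le\delta\}$. Then the points of the box having an infinite backward orbit in it form the graph of a $C^r$ function $\sigma$ on $D'$, and $\|\sigma\|_{C^r}\to0$ as $\cT\to(f,0)$. This graph is a uniform limit of graphs contained in the iterated images of $D'\times\{0\}$. Over a compact invariant set in the interior of the box, its tangent bundle has a continuous invariant complement which is exponentially contracted.
\end{theo}

We apply this to $\cT_1$, with $f=f^1$ and $D'=2D$. The Hilbert spaces for different $\eps$ are isometric, so Proposition \ref{limit} supplies the hypothesis for small $\eps$. The graph consists of non-negative functions, since $\iota p\ge0$ and $\cT_1$ preserves positivity. It contains $\cA$, because orbits in $\cA$ remain over $D$, where $a=0$.

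We check invariance in continuous time. Let $z_0$ be a point of the graph over $D$, with backward orbit $z_{-j}=(p_{-j},y_{-j})$, and let $s\in[0,1]$. The points $\cT_sz_{-j}=\cT_{1+s}z_{-j-1}$ form a backward orbit of $\cT_sz_0$, and their $y$-components are $o(1)$ as $\eps\to0$. Their $p$-components are within $o(1)$ of $f^{s-j}(p_0)$ for $j=0,1$, and of $f^{s-2}(p_{2-j})\in f^{-1}(2D)$ for $j\ge2$. These lie in a fixed compact subset of $\operatorname{int}(2D)$. Hence $\cT_sz_0$ is on the graph.

The induced vector field on $D$ is the $p$-component of $\partial_s\cT_s(p_{-1},\sigma(p_{-1}))$ at $s=1$, regarded as a function of $p_0$. By Proposition \ref{limit} it converges to $F_{1/R}$ in $C^r(D)$. We write it as $\varkappa_0\tilde F$, so that $\|\tilde F-F\|_{C^r}<\eta$ for small $\eps$. We may assume $\eta$ so small that $\tilde F$ points inward on $\partial D$. The graph over $D$ is then forward invariant, and on it \eqref{slow} is the original equation. To finish, let $\Sigma(p)$ be $\varrho\,(\iota p+\sigma(p))$ normalised to have mass one, and let $\varkappa=\eps\varkappa_0/2$.\qed

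\subsection{Proof of Corollary \ref{cor}}

The drift \eqref{gran} satisfies Condition \ref{pair}. An attractor of $\varphi_t$ is sent by $\Sigma$ to an attractor of $G$ restricted to $\cA$. This is an attractor of $G$, since an attractor within an attractor is an attractor.

For Part 1 take $F(z)=(\frac14+i-|z|^2)z$ on the unit disc of $\mathbb C$. This field is structurally stable. For small $\eta$, therefore, $\varphi_t$ has a single equilibrium, which is a hyperbolic source, and a cycle attracting every other point. Their images are the unique QSD $\pi$, which is linearly unstable, and an attractor $A$ with $\cA\setminus\{\pi\}\subset\cB(A)$. An orbit outside the open set $\cB(A)$ can accumulate only at $\pi$, so $\cB(A)$ is dense by Lemma \ref{meagre}. Theorem \ref{basin} gives \eqref{conc}. As $A$ carries only one invariant probability measure, $\Psi^N$ converges to it.

For Part 2 start from the field $(F(z),-x)$ on the unit ball of $\mathbb C\times\R$. Modify it in a solid torus around the cycle so that the return map is an orientation-preserving Plykin map of the disc \cite{Rob}. The non-wandering set then consists of a saddle point, finitely many repelling cycles and a transitive hyperbolic attractor with one-dimensional unstable bundle, and it satisfies the no-cycle condition. By the $\Omega$-stability theorem \cite{PS}, the same description holds for $\varphi_t$ when $\eta$ is small.

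Let $A$ be the image of this attractor under $\Sigma$. The other stable manifolds have positive codimension, so $\cA\subset\Sigma(D)\subset\overline{\cB(A)}$, and \eqref{conc} holds. By Part 3 of Theorem \ref{univ}, projection onto the unstable bundle gives an expanding splitting of $A$, with $T$ a large multiple of $t_0$. Every limit point of $\Psi^N$ thus satisfies the inequality of Theorem \ref{entropy}. It has positive entropy and, as $\varphi_t$ is $C^2$, it is the SRB measure \cite{BR}.\qed

\end{document}
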